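# A short proof of homogenization in $BV$ for a regularized model of layered composites in finite crystal plasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit a planar model for composites in which rigid layers alternate with layers that deform by single slip. Its homogenization under a second-order penalization in the layer direction is the main theorem of a paper by Davoli, Ferreira, and Kreisbeck. We give a short proof based on textbook facts. The limit deformations are identified by passing to the limit in three exact identities, and the recovery sequences are explicit. The argument covers every penalization exponent $p>1$, instead of $p>2$, and every $x_1$-connected Lipschitz domain. It also shows that the original limit functional, which is correct on rectangles, must be amended on some other domains, and it determines exactly on which.

## 1. Introduction

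Stiff reinforcements can change the macroscopic behavior of a soft material drastically. When they are arranged in fine parallel layers, they leave the body only a few modes of deformation. The task of homogenization is then to identify these modes and their energetic cost.

In finite crystal plasticity, this program goes back to Christowiak and Kreisbeck [5], who combined rigid layers with layers having one slip system and linear hardening. Later contributions concern stiff elastic layers [6], rigid fibers [10], rate-independent evolutions [9], and two slip systems [11]. Without hardening, the energy grows linearly and slip may concentrate on lines. Davoli, Ferreira, and Kreisbeck [8] studied this case in $BV$ and obtained a $\Gamma$-convergence theorem for a regularized energy. Our purpose is to simplify the proof of that theorem.

We first recall the model. Throughout, $\Omega\subset\mathbb R^2$ is a bounded Lipschitz domain, and the open interval $I$ is its projection onto the $x_2$-axis. We assume that $\Omega$ is *$x_1$-connected*, meaning that each slice $\Omega_t:=\{s:(s,t)\in\Omega\}$, $t\in I$, is an interval. Fix $\lambda\in(0,1)$. At scale $\varepsilon>0$, the soft layers are given by $x_2\in\varepsilon[i,i+\lambda)$ and the rigid ones by $x_2\in\varepsilon[i+\lambda,i+1)$, with $i\in\mathbb Z$.

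The class $\mathcal A_\varepsilon$ of admissible deformations consists of all $u\in W^{1,1}(\Omega;\mathbb R^2)$ such that
$$\nabla u=R(\mathbb I+\gamma\, e_1\otimes e_2),$$
where $R\in L^\infty(\Omega;SO(2))$ and the slip $\gamma\in L^1(\Omega)$ vanishes a.e. on the rigid layers. Let $L^1_0(\Omega;\mathbb R^2)$ be the space of integrable maps with zero mean. On this space, for $\delta>0$, set
$$
E^\delta_\varepsilon(u):=\begin{cases}\displaystyle\int_\Omega|\gamma|\,dx+\delta\|\partial_1u\|^p_{W^{1,p}(\Omega;\mathbb R^2)}&\text{if }u\in\mathcal A_\varepsilon,\\ \infty&\text{otherwise.}\end{cases}
$$

The limit deformations are rotated horizontal shears,
$$u(x)=Rx+\vartheta(x_2)Re_1+c,\qquad R\in SO(2),\ c\in\mathbb R^2. \tag{1.1}$$
Here $u$ determines $R$, and it determines $\vartheta$ up to a constant. We write $\mathcal A^\parallel$ for the set of $u\in BV(\Omega;\mathbb R^2)$ of the form (1.1) with $\vartheta\in BV(I)$, and $\mathcal A^\parallel_{\rm loc}$ for the corresponding set with $\vartheta\in BV_{\rm loc}(I)$. Theorem 1.4 of [8] states that, for $p>2$, the $\Gamma$-limit of $(E_\varepsilon^\delta)_\varepsilon$ in $L^1$ is
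$$
E^\delta(u):=\begin{cases}\displaystyle\int_\Omega|\vartheta'(x_2)|\,dx+|D^su|(\Omega)+\delta|\Omega|&\text{if }u\in\mathcal A^\parallel,\\ \infty&\text{otherwise.}\end{cases}
$$

The proof in [8] starts by reducing to a rectangle. The shape of $\Omega$ does matter, however, through the width $\ell(t):=|\Omega_t|$ of its slices. Let $\ell^\pm(t)$ be the essential one-sided limits of $\ell$ at $t$ (see Section 2.2), let $\ell_*:=\min\{\ell^-,\ell^+\}$, and define on $L^1_0(\Omega;\mathbb R^2)$
$$
F^\delta(u):=\begin{cases}\displaystyle\int_I\ell_*\,d|D\vartheta|+\delta|\Omega|&\text{if }u\in\mathcal A^\parallel_{\rm loc},\\ \infty&\text{otherwise.}\end{cases}
$$

**Theorem 1.1 ($\Gamma$-limit of the regularized energies).** *Let $\Omega\subset\mathbb R^2$ be a bounded $x_1$-connected Lipschitz domain, and let $1<p<\infty$ and $\delta>0$.*

*(i) As $\varepsilon\to0$, the family $(E^\delta_\varepsilon)_\varepsilon$ $\Gamma$-converges to $F^\delta$ in the strong $L^1$-topology, and sequences with bounded energies are relatively compact in $L^1$.*

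*(ii) One has $F^\delta=E^\delta$ if and only if*
$$\ell=\ell_*\ \text{ everywhere in }I\qquad\text{and}\qquad\inf_I\ell>0. \tag{1.2}$$

Rectangles with sides parallel to the axes satisfy (1.2). Theorem 1.1 yields [8, Theorem 1.4] on every domain for which that statement is true, and it gives the correct limit on all the others. Remark 5.1 contains two examples where (1.2) fails.

To our knowledge, the only earlier proofs are the two in [8], which share their compactness argument. That argument compares the rotations of neighboring rigid layers and proves compactness for piecewise rigid approximations. It then adapts a theorem of Fonseca, Leoni, and Malý on Jacobians of $BV$-limits, and it analyzes the limit with the chain rule in $BV$ and Alberti's rank-one theorem. Both constructions of recovery sequences split $\vartheta$ into a regular and a singular part and require a diagonalization.

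We replace these steps by three observations.

1. The indicator function of the rigid layers commutes with $\partial_1$ and with horizontal translations, and its weak limit is a positive constant. This gives asymptotic rigidity without any estimate (Lemma 3.1).
2. The constraint $\det\nabla u_\varepsilon=1$ passes to the limit in divergence form. One differentiation in $x_1$ then leads to (1.1), with no need to decompose $Du$ (Proposition 4.1).
3. A function in $BV(I)$ is a superposition of unit steps. Replacing each step by a ramp across a nearby soft layer gives a recovery sequence (Lemma 4.2).

Several ingredients have precedents. The idea that incompressibility forces the rotation to be constant comes from [5, Proposition 2.1]; see also [8, Proposition 4.1]. In [5], the weak limit of the gradients restricted to the rigid layers is computed as well. A limit passage in the determinant constraint is used in [8, Section 6] to find the direction of $D^su$, and Step 2a in Section 5 below is the second lower-bound argument of [8, Section 5]. The divergence form of the Jacobian is classical [2]. So is the use of coefficients depending on one variable in the homogenization of laminates [12]. The appearance of $\ell_*$ is familiar from the relaxation of weighted total variations; see [3, 4]. No result from these works is needed in our proofs.

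Section 2 fixes the notation and records the standard facts we use. Section 3 treats asymptotic rigidity, and Section 4 deals with the limits of admissible deformations and their approximation. Theorem 1.1 is proved in Section 5.

## 2. Preliminaries

### 2.1. Notation

The parameter $\varepsilon$ runs through an arbitrary positive null sequence, and subsequences are not relabeled. Rectangles are open and have sides parallel to the axes. We use the norm $\|v\|_{W^{1,p}}^p=\int_\Omega(|v|^p+|\nabla v|^p)\,dx$ and write $a^\perp:=(-a_2,a_1)$ for $a\in\mathbb R^2$.

The linear operator
$$Lu:=\partial_2u-(\partial_1u)^\perp$$
is understood in the sense of distributions. The system $Lu=0$ is the Cauchy–Riemann system. If $u\in\mathcal A_\varepsilon$ and $n:=\partial_1u$, then $\partial_2u=n^\perp+\gamma n$. Hence
$$|n|=1,\qquad n^\perp\cdot\partial_2u=1,\qquad|Lu|=|\gamma|\qquad\text{a.e. in }\Omega. \tag{2.1}$$

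### 2.2. The width of the domain

Since $\Omega$ is open and bounded, $\ell$ is lower semicontinuous and bounded on $\mathbb R$. It is positive on $I$, and therefore bounded away from zero on compact subsets of $I$. By the divergence theorem,
$$\Big|\int_{\mathbb R}\ell\,\zeta'\,dt\Big|=\Big|\int_\Omega\zeta'(x_2)\,dx\Big|\le\mathcal H^1(\partial\Omega)\,\|\zeta\|_\infty\qquad\text{for all }\zeta\in C^1_c(\mathbb R).$$
Thus $\ell$ agrees a.e. with a difference of two bounded monotone functions. It follows that $\ell^\pm$ exist everywhere, that $\ell_*$ is lower semicontinuous, and that $\ell_*=\ell$ a.e. The lower semicontinuity of $\ell$ gives $\ell\le\ell_*$ everywhere.

### 2.3. Functions of bounded variation

We use the compact embedding of $BV(\Omega)$ into $L^1(\Omega)$ and the Poincaré inequality $\|v\|_{L^1}\le C|Dv|(\Omega)$ for $v\in BV(\Omega)$ with zero mean; see [1, Chapter 3]. We also use the lower semicontinuity of the total variation: if locally integrable maps $f_\varepsilon$ converge in distributions on an open set $U$ to a Radon measure $\mu$, then
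$$|\mu|(U)\le\liminf_{\varepsilon\to0}\int_U|f_\varepsilon|. \tag{2.2}$$

If $x\mapsto\vartheta(x_2)$ belongs to $BV(\Omega)$, then restricting it to rectangles shows that $\vartheta\in BV_{\rm loc}(I)$. For any $\vartheta\in BV_{\rm loc}(I)$, the map (1.1) satisfies
$$Du=R\,\mathcal L^2+(Re_1\otimes e_2)\,(\mathcal L^1\times D\vartheta),\qquad Lu=Re_1\,(\mathcal L^1\times D\vartheta)\qquad\text{in }\Omega, \tag{2.3}$$
where $\times$ denotes the product of measures. Fubini's theorem and the decomposition $D\vartheta=\vartheta'\mathcal L^1+D^s\vartheta$ then give
$$|Lu|(\Omega)=\int_I\ell\,d|D\vartheta|=\int_\Omega|\vartheta'(x_2)|\,dx+|D^su|(\Omega). \tag{2.4}$$

## 3. Asymptotic rigidity of layered structures in $L^1$

This section uses only the constraint on the rigid layers. No bound on the gradients is required.

**Lemma 3.1 (Horizontal lines stay rigid).** *Let $u_\varepsilon\in W^{1,1}(\Omega;\mathbb R^2)$ satisfy $\nabla u_\varepsilon\in SO(2)$ a.e. on the rigid layers, and let $u_\varepsilon\to u$ in $L^1(\Omega;\mathbb R^2)$. Then there are $n,\phi\in L^1_{\rm loc}(I;\mathbb R^2)$ with $|n|=1$ a.e. such that*
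$$u(x)=x_1n(x_2)+\phi(x_2)\qquad\text{for a.e. }x\in\Omega.$$

*Proof.* Let $\chi_\varepsilon=\chi_\varepsilon(x_2)$ be the indicator function of the rigid layers. Inside these layers $Lu_\varepsilon=0$, so $u_\varepsilon$ is holomorphic there by Weyl's lemma. Its complex derivative has modulus one and is therefore locally constant. Thus $u_\varepsilon$ is an affine isometry on almost every slice within a rigid layer. For each $h>0$, we obtain
$$\partial_1^2(\chi_\varepsilon u_\varepsilon)=0\ \text{ in }\mathcal D'(\Omega),\qquad\chi_\varepsilon\big(|u_\varepsilon(\cdot+he_1)-u_\varepsilon|-h\big)=0\ \text{ a.e. in }\Omega\cap(\Omega-he_1).$$

By periodicity, $\chi_\varepsilon\overset{*}{\rightharpoonup}1-\lambda>0$ in $L^\infty$. Since $u_\varepsilon\to u$ strongly in $L^1$, both identities pass to the limit:
$$\partial_1^2u=0\ \text{ in }\mathcal D'(\Omega),\qquad|u(\cdot+he_1)-u|=h\ \text{ a.e. in }\Omega\cap(\Omega-he_1).$$
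The first identity gives the asserted form of $u$, because the slices are intervals. The second, applied with $h=1/k$ for all $k\in\mathbb N$, gives $|n|=1$ a.e. $\square$

With $R:=(n\,|\,n^\perp)$ and $\psi(t):=\phi(t)-t\,n^\perp(t)$, the conclusion takes the form $u(x)=R(x_2)x+\psi(x_2)$ found in [8, Theorem 1.1].

## 4. Limits of admissible layered deformations

We now add the slip constraint and the energy bound.

**Proposition 4.1 (Compactness and structure of limits).** *If $\sup_\varepsilon E^\delta_\varepsilon(u_\varepsilon)<\infty$, then a subsequence of $(u_\varepsilon)_\varepsilon$ converges in $L^1$ to some $u\in\mathcal A^\parallel_{\rm loc}$. Along this subsequence, $\partial_1u_\varepsilon\rightharpoonup Re_1$ in $W^{1,p}(\Omega;\mathbb R^2)$, with $R$ as in (1.1).*

*Proof.* *Step 1: Convergence.* The gradients $\nabla u_\varepsilon$ are bounded in $L^1$, so $(u_\varepsilon)_\varepsilon$ is bounded in $W^{1,1}$ by the Poincaré inequality. Hence, for a subsequence and some $u\in BV(\Omega;\mathbb R^2)$,
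$$u_\varepsilon\to u\ \text{ in }L^1,\qquad n_\varepsilon:=\partial_1u_\varepsilon\rightharpoonup n:=\partial_1u\ \text{ in }W^{1,p}.$$
By Lemma 3.1, $n$ depends only on $x_2$, and $|n|=1$.

Let $J\times K\subset\Omega$ be a rectangle. The averages $t\mapsto|J|^{-1}\int_Ju_\varepsilon(s,t)\,ds$ are bounded in $W^{1,1}(K)$, hence in $L^\infty(K)$. They differ from $u_\varepsilon$ by at most $|J|$, since $|\partial_1u_\varepsilon|=1$. Therefore $(u_\varepsilon)_\varepsilon$ is bounded in $L^\infty_{\rm loc}$, and $u_\varepsilon\to u$ in $L^{p/(p-1)}_{\rm loc}$.

*Step 2: Identification of the limit.* By (2.1) and the product rule,
$$1=\partial_2(n_\varepsilon^\perp\cdot u_\varepsilon)-u_\varepsilon\cdot\partial_2n_\varepsilon^\perp.$$
In each product, one factor converges weakly in $L^p$ and the other strongly in $L^{p/(p-1)}_{\rm loc}$. Thus
$$1=\partial_2(n^\perp\cdot u)-u\cdot\partial_2n^\perp\qquad\text{in }\mathcal D'(\Omega). \tag{4.1}$$
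Since $n=n(x_2)$ and $\partial_1u=n$, we also have
$$\partial_1(n^\perp\cdot u)=0,\qquad\partial_1(n\cdot u)=1. \tag{4.2}$$
Differentiating (4.1) with respect to $x_1$ now yields $n\cdot\partial_2n^\perp=0$. Moreover, $n^\perp\cdot\partial_2n^\perp=0$ because $|n|=1$. Hence $\partial_2n=0$, and $n$ is constant.

For constant $n$, (4.1) and (4.2) say that
$$n^\perp\cdot u=x_2+c_0,\qquad n\cdot u=x_1+\vartheta(x_2)$$
for some $c_0\in\mathbb R$ and some function $\vartheta$, which lies in $BV_{\rm loc}(I)$ by Section 2.3. This is (1.1) with $R=(n\,|\,n^\perp)$ and $c=c_0n^\perp$. $\square$

For the converse direction, we move the slip of a limit deformation into the soft layers.

**Lemma 4.2 (Approximation by ramps).** *For every $\vartheta\in BV(I)$, there are Lipschitz functions $\vartheta_\varepsilon$, constant on each interval $\varepsilon[i+\lambda,i+1)$, such that $\vartheta_\varepsilon\to\vartheta$ in $L^1(I)$ and*
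$$\limsup_{\varepsilon\to0}\int_I\ell\,|\vartheta_\varepsilon'|\,dt\le\int_I\ell_*\,d|D\vartheta|.$$

*Proof.* For $\tau\in\varepsilon[i,i+1)$, consider the two soft intervals
$$\varepsilon(i-1,i-1+\lambda)\subset(\tau-2\varepsilon,\tau),\qquad\varepsilon(i+1,i+1+\lambda)\subset(\tau,\tau+2\varepsilon).$$
Let $S_\varepsilon(\tau)$ be the one on which $\ell$ has the smaller average, taking the first in case of a tie, and call this average $m_\varepsilon(\tau)$. Then $0\le m_\varepsilon\le\sup\ell$, and $m_\varepsilon(\tau)\to\ell_*(\tau)$ for every $\tau$.

For a suitable constant $\kappa$, we have $\vartheta(t)=\kappa+\int_I\mathbf 1_{\{t>\tau\}}\,dD\vartheta(\tau)$ for a.e. $t\in I$. Define
$$\vartheta_\varepsilon(t):=\kappa+\int_IH_\varepsilon(t,\tau)\,dD\vartheta(\tau),\qquad H_\varepsilon(t,\tau):=\frac{|S_\varepsilon(\tau)\cap(-\infty,t)|}{\lambda\varepsilon}.$$
Up to the constant $\kappa$, this is a finite linear combination of ramps, each of which varies only on one soft interval. So $\vartheta_\varepsilon$ is Lipschitz and constant on each rigid interval.

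Since $|H_\varepsilon(t,\tau)-\mathbf 1_{\{t>\tau\}}|\le\mathbf 1_{\{|t-\tau|<2\varepsilon\}}$, we have $\|\vartheta_\varepsilon-\vartheta\|_{L^1(I)}\le4\varepsilon|D\vartheta|(I)$. Finally, by Fubini's theorem and dominated convergence,
$$\int_I\ell\,|\vartheta_\varepsilon'|\,dt\le\int_Im_\varepsilon\,d|D\vartheta|\longrightarrow\int_I\ell_*\,d|D\vartheta|.\qquad\square$$

## 5. Homogenization of the regularized energies

We can now prove the theorem. On domains satisfying (1.2), and in particular on rectangles, Steps 2b and 3b below are not needed.

*Proof of Theorem 1.1 (i).*

*Step 1: Compactness.* This is contained in Proposition 4.1.

*Step 2: Lower bound.* Let $u_\varepsilon\to u$ in $L^1_0(\Omega;\mathbb R^2)$. After passing to a subsequence, we may assume that the energies $E_\varepsilon^\delta(u_\varepsilon)$ are bounded and converge to their lower limit, and that the conclusions of Proposition 4.1 hold. By (2.1),
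$$E^\delta_\varepsilon(u_\varepsilon)\ge\int_\Omega|Lu_\varepsilon|\,dx+\delta|\Omega|.$$
It therefore suffices to show that
$$\int_I\ell_*\,d|D\vartheta|\le\liminf_{\varepsilon\to0}\int_\Omega|Lu_\varepsilon|\,dx. \tag{5.1}$$

*Step 2a: The case $\ell=\ell_*$ in $I$.* Since $Lu_\varepsilon\to Lu$ in distributions, (5.1) follows from (2.2) and (2.4).

*Step 2b: The general case.* Let $g_\varepsilon(t)$ be the average of $Lu_\varepsilon(\cdot,t)$ over $\Omega_t$, so that $g_\varepsilon\in L^1_{\rm loc}(I;\mathbb R^2)$. The remainder $r_\varepsilon:=Lu_\varepsilon-g_\varepsilon(x_2)$ has zero mean on almost every slice, and
$$\partial_1r_\varepsilon=L(\partial_1u_\varepsilon)\rightharpoonup L(Re_1)=0\qquad\text{in }L^p.$$
By the one-dimensional Poincaré inequality on the slices, $\|r_\varepsilon\|_{L^p}\le\operatorname{diam}(\Omega)\,\|\partial_1r_\varepsilon\|_{L^p}\le C$. Any weak limit point of $(r_\varepsilon)_\varepsilon$ is constant and has zero mean on almost every slice. Hence $r_\varepsilon\rightharpoonup0$ in $L^p$, and $g_\varepsilon(x_2)\to Lu$ in $\mathcal D'(\Omega)$.

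Testing with product functions on rectangles and using (2.3), we find that $g_\varepsilon\to Re_1\,D\vartheta$ in $\mathcal D'(I)$. Apply (2.2) on the open sets $\{t\in I:\ell_*(t)>\sigma\}$ and integrate over $\sigma>0$. By Fatou's lemma and the equality $\ell_*=\ell$ a.e.,
$$\int_I\ell_*\,d|D\vartheta|\le\liminf_{\varepsilon\to0}\int_I\ell\,|g_\varepsilon|\,dt\le\liminf_{\varepsilon\to0}\int_\Omega|Lu_\varepsilon|\,dx.$$

*Step 3: Upper bound.* Let $u\in\mathcal A^\parallel_{\rm loc}\cap L^1_0(\Omega;\mathbb R^2)$ be as in (1.1).

*Step 3a: The case $\vartheta\in BV(I)$.* With $\vartheta_\varepsilon$ from Lemma 4.2, set
$$u_\varepsilon(x):=Rx+\vartheta_\varepsilon(x_2)Re_1+c_\varepsilon,$$
where $c_\varepsilon$ makes the mean vanish. Then $u_\varepsilon\to u$ in $L^1$. Moreover, $\nabla u_\varepsilon=R(\mathbb I+\vartheta_\varepsilon'\,e_1\otimes e_2)$, so $u_\varepsilon\in\mathcal A_\varepsilon$ and $\partial_1u_\varepsilon=Re_1$. Consequently,
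$$\limsup_{\varepsilon\to0}E^\delta_\varepsilon(u_\varepsilon)=\limsup_{\varepsilon\to0}\int_I\ell\,|\vartheta_\varepsilon'|\,dt+\delta|\Omega|\le F^\delta(u).$$

*Step 3b: The general case.* Let $I_k\Subset I$ be open intervals increasing to $I$, and choose $\vartheta^k\in BV(I)$ with $D\vartheta^k=\mathbf 1_{I_k}D\vartheta$. Let $u^k$ be the map (1.1) with rotation $R$, profile $\vartheta^k$, and zero mean. Then $F^\delta(u^k)\le F^\delta(u)$. The integrals in (2.4) are finite because $u\in BV(\Omega;\mathbb R^2)$, so
$$\|u-u^k\|_{L^1}\le C\,|D(u-u^k)|(\Omega)=C\int_{I\setminus I_k}\ell\,d|D\vartheta|\longrightarrow0.$$
Upper $\Gamma$-limits are lower semicontinuous [7, Proposition 6.8]. Step 3a therefore gives
$$\Big(\Gamma\text{-}\limsup_{\varepsilon\to0}E^\delta_\varepsilon\Big)(u)\le\liminf_{k\to\infty}F^\delta(u^k)\le F^\delta(u).\qquad\square$$

*Proof of Theorem 1.1 (ii).* If (1.2) holds, then (2.4) shows both that $\mathcal A^\parallel_{\rm loc}=\mathcal A^\parallel$ and that $F^\delta=E^\delta$.

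For the converse, we use maps (1.1) with $R=\mathbb I$ and zero mean. Recall that $\ell\le\ell_*$. If $\ell(t_0)<\ell_*(t_0)$ for some $t_0\in I$, then the profile $\vartheta=\mathbf 1_{(t_0,\infty)}$ gives
$$F^\delta(u)-E^\delta(u)=\ell_*(t_0)-\ell(t_0)>0.$$

Suppose instead that $\ell=\ell_*$ in $I$ but $\inf_I\ell=0$. By Section 2.2, there is a strictly monotone sequence $(t_k)_k\subset I$ converging to an endpoint of $I$ with $\sum_k\ell(t_k)<\infty$. Let $\vartheta$ be piecewise constant and switch between the values $0$ and $1$ exactly at the points $t_k$. Then $u\in\mathcal A^\parallel_{\rm loc}$ by (2.3), and
$$F^\delta(u)=\sum_k\ell(t_k)+\delta|\Omega|<\infty.$$
On the other hand, $\vartheta\notin BV(I)$, so $E^\delta(u)=\infty$. $\square$

**Remark 5.1 (On the role of the domain).** Each of the two conditions in (1.2) can fail.

(a) On a disk, $\ell$ is continuous and $\inf_I\ell=0$. Keeping only the first $k$ jumps in the last construction gives maps in $\mathcal A^\parallel$ on which $E^\delta$ stays bounded, while their $L^1$-limit lies outside $\mathcal A^\parallel$. Thus $E^\delta$ is not lower semicontinuous and cannot be a $\Gamma$-limit. Here, as on every domain with $\ell=\ell_*$ in $I$, the formula of [8] becomes correct once $\mathcal A^\parallel$ is replaced by $\mathcal A^\parallel_{\rm loc}$.

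(b) Let $\Omega$ be the interior of $([0,2]\times[-1,0])\cup([1,3]\times[0,1])$. Then $\ell(0)=1$ and $\ell_*(0)=2$. A unit slip along $\{x_2=0\}$ has $E^\delta(u)=1+4\delta$, whereas the $\Gamma$-limit is $F^\delta(u)=2+4\delta$. The penalization forces concentrated slip to extend over the full width of an adjacent layer, and such a layer is twice as wide as the interface.
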